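\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[a4paper, centering]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\R{\mathbb{R}}
\def\eigen{\overline{\lambda}}
\def\cS{\mathcal{S}}

\begin{document}

\title[An elementary proof of a Brunn--Minkowski inequality]
{An elementary proof of the Brunn--Minkowski inequality\\
for fully nonlinear principal eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of the Brunn--Minkowski inequality of Crasta and Fragal\`a for the principal eigenvalue of homogeneous fully nonlinear operators which are convex in the Hessian. By a Perron construction, we show that if a Minkowski combination of two sets carries a positive super-solution of the eigenvalue equation, then so does one of the two sets. The proof needs no eigenfunctions, regularity estimates, comparison principle or theorem on sums. It applies to arbitrary bounded open sets and does not require uniform ellipticity.
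\end{abstract}

\maketitle

\section{Introduction}

For two convex bodies $K_0,K_1\subset\R^n$ and $t\in[0,1]$, the Brunn--Minkowski inequality reads
\[
|(1-t)K_0+tK_1|^{1/n}\geq (1-t)|K_0|^{1/n}+t\,|K_1|^{1/n},
\]
where $|\cdot|$ is the volume; its history is told in \cite{Gar,Sch}. Many functionals coming from elliptic equations obey the same law, with $n$ replaced by their degree of homogeneity. For the first Dirichlet eigenvalue of the Laplacian this was discovered by Brascamp and Lieb \cite{BL}. Colesanti \cite{Col} found a proof for convex domains based on a convolution of eigenfunctions, and Colesanti, Cuoghi and Salani \cite{CCS} treated the $p$-Laplacian. General theories for such convolutions were developed by Salani \cite{Sal} for classical solutions, and by Ishige, Liu and Salani \cite{ILS} for viscosity solutions of parabolic problems.

This paper concerns the fully nonlinear version of the inequality, due to Crasta and Fragal\`a \cite{CF}. Let $S^n$ be the space of symmetric $n\times n$ matrices, let $F\colon(\R^n\setminus\{0\})\times S^n\to\R$ be continuous, and consider the equation
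\begin{equation}\label{f:pde}
F(\nabla u,D^2u)=\lambda\,u^{\alpha+1}.
\end{equation}
We label the structural conditions as in \cite{CF}.
\begin{itemize}
\item[(H1)] \emph{Homogeneity}: there is $\alpha>-1$ such that $F(s\xi,\mu X)=s^\alpha\mu\,F(\xi,X)$ for all $s,\mu>0$.
\item[(H2)] \emph{Uniform ellipticity}: there are $C\geq c>0$ such that, whenever $Y\geq0$,
\[
c|\xi|^\alpha\operatorname{tr}Y\leq F(\xi,X)-F(\xi,X+Y)\leq C|\xi|^\alpha\operatorname{tr}Y.
\]
\item[(H3)] \emph{Convexity}: $F(\xi,\cdot)$ is convex for each $\xi\neq0$.
\end{itemize}
Following Berestycki, Nirenberg and Varadhan \cite{BNV} and Birindelli and Demengel \cite{BD06,BD07}, the principal eigenvalue of an open set $\Omega$ is
\[
\eigen(\Omega):=\sup\big\{\lambda\in\R:\ \eqref{f:pde}\text{ has a positive viscosity super-solution in }\Omega\big\},
\]
super-solutions being understood as in Definition~\ref{d:super} below. We shall prove the following statement, with the conventions $0^{-1/(\alpha+2)}=+\infty$ and $(+\infty)^{-1/(\alpha+2)}=0$.

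\begin{theorem}[Brunn--Minkowski inequality]\label{t:BM}
Assume (H1) and (H3). Let $\Omega_0,\Omega_1\subset\R^n$ be nonempty bounded open sets, let $t\in(0,1)$, and put $\Omega_t:=(1-t)\Omega_0+t\,\Omega_1$. Then
\begin{equation}\label{f:BM}
\eigen(\Omega_t)^{-1/(\alpha+2)}\geq(1-t)\,\eigen(\Omega_0)^{-1/(\alpha+2)}+t\,\eigen(\Omega_1)^{-1/(\alpha+2)}.
\end{equation}
\end{theorem}

The cases $t=0,1$ being trivial, this contains \cite[Theorem~1]{CF}. There (H2) is also assumed, and $\Omega_0,\Omega_1$ are connected Lipschitz domains with a uniform exterior sphere condition.

The proof in \cite{CF} has three parts. First, eigenfunctions are constructed in $\Omega_0$ and $\Omega_1$, using the existence theory for smooth domains, boundary barriers, global H\"older estimates and the strong maximum principle. Next, their convolution is shown to be a sub-solution in $\Omega_t$, by the method of Alvarez, Lasry and Lions \cite{ALL} and the theorem on sums \cite[Theorem~3.2]{CIL}. Finally, a maximum principle from \cite{BD06} is applied in $\Omega_t$. Recently Bryan, Clutterbuck and Rankin \cite{BCR} gave a simple proof for Schr\"odinger operators. It relies on eigenfunctions of class $C^1$ up to the boundary, on Alexandrov's theorem and on the Rayleigh quotient, so it does not cover \eqref{f:pde}.

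We use none of these tools. We argue in the opposite direction, from $\Omega_t$ to the two given sets, and obtain Theorem~\ref{t:BM} by scaling from the next result.

\begin{theorem}[Alternative for super-solutions]\label{t:alt}
Under the assumptions of Theorem~\ref{t:BM}, let $\lambda>0$. If \eqref{f:pde} has a positive viscosity super-solution in $\Omega_t$, then it has one in $\Omega_0$ or in $\Omega_1$.
\end{theorem}

The proof rests on two observations. The first is that Perron's method still produces a super-solution when it is run on a very small class: compactly supported functions which, wherever they exceed an obstacle, are touched \emph{from below} by a smooth strict sub-solution. Such functions are compared with a viscosity super-solution by calculus alone. The second is that $(1-t)K+t\,\overline{\Omega}_1$ is a compact subset of $\Omega_t$ whenever $K\subset\Omega_0$ is compact. Hence a super-solution in $\Omega_t$ supplies positive obstacles in $\Omega_0$ and $\Omega_1$, however irregular the boundaries are. With these obstacles, the two Perron envelopes cannot both take the value $+\infty$.

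Several ingredients are borrowed. Sub-solutions defined by smooth supports go back to Calabi \cite{Cal}, and the local modification in Proposition~\ref{p:perron} is Ishii's \cite{Ish}. Perron envelopes which may be infinite were used for principal eigenvalues by Berestycki, Capuzzo Dolcetta, Porretta and Rossi \cite[Section~3]{BCPR}. Flat test functions for singular equations come from \cite{IS,OS}, and Lemma~\ref{l:test} is a variant of known equivalence results, see \cite[Lemma~2.1]{DFQ} and \cite[Section~2.1]{CF}. The computation in Lemma~\ref{l:mean} is the usual one in concavity maximum principles \cite{Kor}; it appears in nearly the same form in \cite{BCR}, as does the inclusion mentioned above. To our knowledge, what is new is the choice of the obstacles and the resulting proof of the alternative. We do not discuss the equality case, nor the log-concavity of eigenfunctions proved in \cite{CF}.

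\begin{example}
Conditions (H1) and (H3) hold when $F(\nabla u,D^2u)$ is minus the $p$-Laplacian ($p>1$, $\alpha=p-2$), minus the normalized $p$-Laplacian ($\alpha=0$), or minus the minimal Pucci operator ($\alpha=0$). They also hold for $F(\xi,X)=-|\xi|^{-2}\langle X\xi,\xi\rangle$, which corresponds to the normalized infinity Laplacian and violates (H2) if $n\geq2$.
\end{example}

Section~\ref{sec:prel} contains two lemmas on test functions, Section~\ref{sec:perron} the Perron construction, and Section~\ref{sec:proofs} the proofs of the two theorems.

\section{Preliminary results}\label{sec:prel}

From now on $F$ satisfies (H1) and (H3). We abbreviate $F[\varphi]:=F(\nabla\varphi,D^2\varphi)$. The notation $\varphi\prec_x u$ means that $\varphi(x)=u(x)$ and $\varphi\leq u$ near $x$.

\subsection{Viscosity super-solutions and admissible functions}
We use the notion of Birindelli and Demengel, as in \cite[Section~2.1]{CF}.

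\begin{definition}\label{d:super}
A lower semicontinuous function $\phi\colon\Omega\to(0,+\infty)$ is a \emph{positive viscosity super-solution} of \eqref{f:pde} if:
\begin{itemize}
\item[(S1)] in case $\lambda>0$, $\phi$ is not constant on any ball contained in $\Omega$;
\item[(S2)] $F[\varphi](x)\geq\lambda\,\phi(x)^{\alpha+1}$ whenever $x\in\Omega$ and $\varphi$ is smooth, with $\varphi\prec_x\phi$ and $\nabla\varphi(x)\neq0$.
\end{itemize}
\end{definition}

No continuity or local boundedness of $\phi$ is assumed. Constants are super-solutions for $\lambda=0$, so $\eigen(\Omega)\in[0,+\infty]$. By restricting, translating and dilating super-solutions, we see that $\eigen$ is nonincreasing with respect to inclusion, is translation invariant, and satisfies
\begin{equation}\label{f:scal}
\eigen(k\Omega)=k^{-(\alpha+2)}\,\eigen(\Omega)\qquad\forall k>0.
\end{equation}

In the rest of this section and in the next one, $\lambda>0$ is fixed. We also fix an even integer $q>2$ so large that
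\[
\sigma:=q(\alpha+1)-(\alpha+2)>0.
\]
Let $a\in\R$, $b>0$, $y\neq p$, and $e:=(y-p)/|y-p|$. By (H1) and the continuity of $F$,
\begin{equation}\label{f:flat}
\begin{split}
F\big[a-b|\cdot-p|^q\big](y)
&=(bq)^{\alpha+1}|y-p|^\sigma\,F\big(-e,\,-I-(q-2)\,e\otimes e\big)\\
&\leq C_b\,|y-p|^\sigma,
\end{split}
\end{equation}
with $C_b$ independent of $a$, $p$ and $y$.

\begin{definition}\label{d:adm}
A function $\varphi$, smooth and positive near $x$, is \emph{admissible at $x$} if one of the following holds:
\begin{itemize}
\item[(A1)] $\nabla\varphi(x)\neq0$ and $F[\varphi](x)<\lambda\,\varphi(x)^{\alpha+1}$;
\item[(A2)] $\varphi=a-b|\cdot-x|^q$ near $x$, for some $a,b>0$.
\end{itemize}
\end{definition}

\begin{remark}\label{r:adm}
Let $\varphi$ be admissible at $x$. Then so are $c\varphi$ for $c>0$, by (H1), and $\varphi-|\cdot-x|^q$, since $q>2$. Moreover, $\varphi$ is admissible at all points close to $x$. This follows from the continuity of $F$ in case (A1), and from \eqref{f:flat} in case (A2).
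\end{remark}

\begin{lemma}\label{l:test}
A lower semicontinuous function $\phi\colon\Omega\to(0,+\infty)$ is a viscosity super-solution of \eqref{f:pde} if and only if there are no $x\in\Omega$ and $\varphi$ admissible at $x$ such that $\varphi\prec_x\phi$.
\end{lemma}

\begin{proof}
Condition (S2) says exactly that $\phi$ is never touched from below by a function of type (A1). If (S1) fails, then $\phi$ is touched from below by a function of type (A2). It remains to show that the latter cannot happen to a super-solution.

Suppose that $\phi$ is a super-solution, $\phi(x)=a$, and $\phi\geq a-b|\cdot-x|^q$ on a closed ball $\overline B\subset\Omega$ centred at $x$. For $p\in B$, let $z_p$ minimize $\phi+2b|\cdot-p|^q$ over $\overline B$. Comparison with the point $x$ gives
\[
a-b|z_p-x|^q+2b|z_p-p|^q\leq\phi(z_p)+2b|z_p-p|^q\leq a+2b|x-p|^q.
\]
As $p\to x$, any cluster point $z$ of $z_p$ therefore satisfies $b|z-x|^q\leq0$. Thus $z_p\to x$, and then $\phi(z_p)\to a$.

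For $p$ near $x$ we have $z_p\in B$, so a function of the form $a'-2b|\cdot-p|^q$ touches $\phi$ from below at $z_p$. If $z_p\neq p$, then (S2) and \eqref{f:flat} give
\[
\lambda\,\phi(z_p)^{\alpha+1}\leq C_{2b}\,|z_p-p|^\sigma,
\]
which is false for $p$ close enough to $x$. Hence $z_p=p$ for all $p$ in a smaller ball $B'$, and so
\[
\phi(p)\leq\phi(z)+2b|z-p|^q\qquad\forall p,z\in B'.
\]
Exchanging $p$ and $z$, we see that $\phi$ is differentiable with zero gradient in $B'$. This contradicts (S1).
\end{proof}

\subsection{Geometric means}
Convexity enters the proof only through the next lemma.

\begin{lemma}\label{l:mean}
Let $t\in(0,1)$, let $\varphi_i$ be admissible at $x_i$ for $i=0,1$, and let $\phi$ be a positive function defined near $z:=(1-t)x_0+tx_1$. Assume that
\[
(x,y)\mapsto\frac{\varphi_0(x)^{1-t}\,\varphi_1(y)^t}{\phi((1-t)x+ty)}
\]
has a local maximum at $(x_0,x_1)$. Then $\varphi\prec_z\phi$ for some $\varphi$ admissible at $z$.
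\end{lemma}

\begin{proof}
Since positive multiples of admissible functions are admissible, we may assume that $\varphi_0(x_0)=\varphi_1(x_1)=\phi(z)=1$.

The variation $(x,y)=(x_0+th,\,x_1-(1-t)h)$ leaves the denominator unchanged. Differentiating at $h=0$, we get
\[
\nabla\varphi_0(x_0)=\nabla\varphi_1(x_1)=:\xi.
\]
The variation $(x,y)=(x_0+h,\,x_1+h)$ shows that $\psi\prec_z\phi$, where
\[
\psi(z+h):=\varphi_0(x_0+h)^{1-t}\,\varphi_1(x_1+h)^t.
\]

If $\xi\neq0$, both $\varphi_i$ are of type (A1). Put $X_i:=D^2\varphi_i(x_i)$. Then $\nabla\psi(z)=\xi$ and $D^2\log\varphi_i(x_i)=X_i-\xi\otimes\xi$, whence $D^2\psi(z)=(1-t)X_0+tX_1$. By (H3),
\[
F[\psi](z)\leq(1-t)F(\xi,X_0)+tF(\xi,X_1)<\lambda,
\]
so we can take $\varphi=\psi$.

If $\xi=0$, both $\varphi_i$ are of type (A2), say $\varphi_i(x_i+h)=1-b_i|h|^q$. Then $\varphi:=1-\max\{b_0,b_1\}\,|\cdot-z|^q$ satisfies $\varphi\prec_z\psi$, and hence $\varphi\prec_z\phi$.
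\end{proof}

\section{Existence of super-solutions}\label{sec:perron}

By an \emph{obstacle} in an open set $\Omega$ we mean a function $g\colon\Omega\to(0,+\infty)$ with positive infimum on every compact subset of $\Omega$. Let $\cS(\Omega,g)$ be the class of continuous functions $u\geq0$ with compact support in $\Omega$ such that
\begin{equation}\label{f:class}
u(x)>g(x)\quad\Longrightarrow\quad\varphi\prec_x u\ \text{ for some $\varphi$ admissible at $x$}.
\end{equation}
If $u,v$ belong to this class, so does $\max\{u,v\}$: at each point, a function touching the larger of the two from below also touches the maximum from below.

\begin{proposition}\label{p:perron}
If $U(x):=\sup\{u(x):u\in\cS(\Omega,g)\}$ is finite at every $x\in\Omega$, then $U$ is a positive viscosity super-solution of \eqref{f:pde} in $\Omega$.
\end{proposition}

\begin{proof}
As a supremum of continuous functions, $U$ is lower semicontinuous. It is positive, because every continuous compactly supported $u$ with $0\leq u\leq g$ belongs to $\cS(\Omega,g)$.

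By Lemma~\ref{l:test}, we have to exclude that $\varphi\prec_x U$ with $\varphi$ admissible at $x$. Suppose this happens. After subtracting $|\cdot-x|^q$ from $\varphi$, Remark~\ref{r:adm} gives a closed ball $\overline B\subset\Omega$ centred at $x$ such that $\varphi$ is admissible at every point of $\overline B$ and $\varphi<U$ on $\partial B$.

The sets $\{y\in\partial B:u(y)>\varphi(y)\}$, with $u\in\cS(\Omega,g)$, form an open cover of $\partial B$. Taking the maximum of finitely many functions, we find a single $u\in\cS(\Omega,g)$ with $u>\varphi$ on $\partial B$. Choose $c>1$ such that $u>c\varphi$ on $\partial B$, and set
\[
v:=\begin{cases}\max\{u,c\varphi\}&\text{in }B,\\ u&\text{in }\Omega\setminus B.\end{cases}
\]
Then $v\geq u$, and $v$ is continuous with compact support in $\Omega$. Where $v=u$, property \eqref{f:class} is inherited from $u$. Where $v>u$, the admissible function $c\varphi$ touches $v$ from below. Hence $v\in\cS(\Omega,g)$. But $v(x)\geq c\,U(x)>U(x)$, a contradiction.
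\end{proof}

\section{Proofs of Theorems \ref{t:BM} and \ref{t:alt}}\label{sec:proofs}

\subsection{Proof of Theorem \ref{t:BM}}
We deduce it from Theorem~\ref{t:alt}, which is proved below. Set $r(\Omega):=\eigen(\Omega)^{-1/(\alpha+2)}$. Theorem~\ref{t:alt} gives $\eigen(\Omega_t)\leq\max\{\eigen(\Omega_0),\eigen(\Omega_1)\}$, that is,
\begin{equation}\label{f:min}
r(\Omega_t)\geq\min\{r(\Omega_0),r(\Omega_1)\},
\end{equation}
for all nonempty bounded open sets $\Omega_0,\Omega_1$ and all $t\in(0,1)$.

Each such set lies between two balls. By monotonicity, translation invariance and \eqref{f:scal}, on these sets $r$ is therefore identically $0$, or identically $+\infty$, or always positive and finite. In the first two cases \eqref{f:BM} is trivial. In the third, put $r_i:=r(\Omega_i)$, $R:=(1-t)r_0+tr_1$ and $\tau:=tr_1/R\in(0,1)$. Then
\[
\frac{\Omega_t}{R}=(1-\tau)\,\frac{\Omega_0}{r_0}+\tau\,\frac{\Omega_1}{r_1},
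\qquad r\Big(\frac{\Omega_i}{r_i}\Big)=1.
\]
So \eqref{f:min} and \eqref{f:scal} yield $r(\Omega_t)\geq R$, which is \eqref{f:BM}.\qed

\subsection{Proof of Theorem \ref{t:alt}}
Let $\phi$ be a positive super-solution of \eqref{f:pde} in the open set $\Omega_t$.

\medskip
\emph{Step 1: the obstacles.} We have
\begin{equation}\label{f:closure}
(1-t)\,\Omega_0+t\,\overline{\Omega}_1\subset\Omega_t,
\qquad
(1-t)\,\overline{\Omega}_0+t\,\Omega_1\subset\Omega_t.
\end{equation}
Indeed, given $x\in\Omega_0$ and $y\in\overline{\Omega}_1$, take $y'\in\Omega_1$ so close to $y$ that $x':=x+\frac{t}{1-t}(y-y')$ lies in $\Omega_0$. Then $(1-t)x+ty=(1-t)x'+ty'\in\Omega_t$. The second inclusion is symmetric.

We can thus define $g_i\colon\Omega_i\to(0,+\infty)$ by
\[
g_0(x)^{1-t}:=\min_{y\in\overline{\Omega}_1}\phi((1-t)x+ty),
\qquad
g_1(y)^{t}:=\min_{x\in\overline{\Omega}_0}\phi((1-t)x+ty).
\]
If $K\subset\Omega_0$ is compact, then $(1-t)K+t\,\overline{\Omega}_1$ is a compact subset of $\Omega_t$, on which $\phi$ has a positive minimum. Hence $g_0$ is an obstacle, and likewise $g_1$.

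Let $\cS_i:=\cS(\Omega_i,g_i)$, and let $U_i$ be the pointwise supremum of $\cS_i$. By Proposition~\ref{p:perron}, it suffices to show that one of $U_0$, $U_1$ is finite everywhere.

\medskip
\emph{Step 2: an inequality for pairs.} We claim that, for all $u\in\cS_0$, $v\in\cS_1$, $x\in\Omega_0$ and $y\in\Omega_1$,
\begin{equation}\label{f:key}
\frac{u(x)^{1-t}\,v(y)^t}{\phi((1-t)x+ty)}\leq\max\big\{\|u\|_\infty^{1-t},\,\|v\|_\infty^{t}\big\}.
\end{equation}
The left-hand side is nonnegative, upper semicontinuous and compactly supported in $\Omega_0\times\Omega_1$. It therefore attains its maximum $m$ at some point $(x_0,x_1)$.

If $u(x_0)\leq g_0(x_0)$, then $u(x_0)^{1-t}\leq\phi((1-t)x_0+tx_1)$, so $m\leq\|v\|_\infty^t$. In the same way, if $v(x_1)\leq g_1(x_1)$, then $m\leq\|u\|_\infty^{1-t}$.

In the remaining case, \eqref{f:class} provides $\varphi_0\prec_{x_0}u$ and $\varphi_1\prec_{x_1}v$, admissible at $x_0$ and $x_1$ respectively. The quotient in \eqref{f:key} still has a local maximum at $(x_0,x_1)$ when $u,v$ are replaced by $\varphi_0,\varphi_1$. By Lemma~\ref{l:mean}, an admissible function then touches $\phi$ from below, which Lemma~\ref{l:test} forbids. This proves \eqref{f:key}.

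\medskip
\emph{Step 3: conclusion.} If $\cS_1$ is uniformly bounded, then $U_1$ is finite and we are done. Otherwise there are $v_k\in\cS_1$ and $y_k\in\Omega_1$ such that, along a subsequence,
\[
v_k(y_k)=\|v_k\|_\infty\to+\infty,\qquad y_k\to\bar y\in\overline{\Omega}_1.
\]
Fix $x\in\Omega_0$ and put $z:=(1-t)x+t\bar y$, which lies in $\Omega_t$ by \eqref{f:closure}. The points $x_k:=x+\frac{t}{1-t}(\bar y-y_k)$ converge to $x$ and satisfy $(1-t)x_k+ty_k=z$.

Let $u\in\cS_0$. For large $k$ we have $x_k\in\Omega_0$ and $\|v_k\|_\infty^t\geq\|u\|_\infty^{1-t}$, so \eqref{f:key}, applied to $u$ and $v_k$ at $(x_k,y_k)$, reduces to
\[
u(x_k)^{1-t}\leq\phi(z).
\]
Since $u$ is continuous, $u(x)^{1-t}\leq\phi(z)$. The point $z$ does not depend on $u$, hence
\[
U_0(x)^{1-t}\leq\phi((1-t)x+t\bar y)<+\infty\qquad\forall x\in\Omega_0.
\]
Thus $U_0$ is finite everywhere, and the proof is complete.\qed

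\end{document}
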